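\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\thmref}[1]{Theorem~\ref{#1}}
\newcommand{\lemref}[1]{Lemma~\ref{#1}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\calW}{{\mathcal W}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[The well-rounded retract in every rank and genus]{The well-rounded retract fails from rank four and genus three onward}
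\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_n$ be the set of graphs in Outer space, and $\calW_g$ the set of closed hyperbolic surfaces in Teichm\"uller space, whose systoles span rational homology. Fortier Bourque showed that these analogues of the well-rounded retract contain no equivariant spine for infinitely many $n$ and $g$.

We prove that this holds for all $n\geq 4$ and all $g\geq 3$. Known results in the remaining cases show that both ranges are optimal. We prove moreover that $W_n$ and $\calW_g$ are not contractible in these ranges, and neither is any invariant subset of them. In particular, they are not deformation retracts even if equivariance is dropped.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{systoles} of a finite metric graph or of a closed Riemannian manifold are its shortest non-contractible closed curves. Extending a result of Soul\'e \cite{Soule} in dimension $3$, Ash \cite{Ash} proved that the marked flat $n$-tori of unit volume whose systoles span rational homology form an \emph{equivariant spine} for the space of all such tori. This means that they are the image of a deformation retraction commuting with the action of $\SL_n(\ZZ)$. This spine is called the \emph{well-rounded retract}, and its dimension is the virtual cohomological dimension of $\SL_n(\ZZ)$.

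The same definition can be made in two other settings. In the Outer space $X_n$ of Culler and Vogtmann \cite{CV}, on which $\Out(F_n)$ acts, let $W_n$ be the set of graphs whose systoles span the first homology over $\QQ$. In the Teichm\"uller space $\calT_g$ of closed hyperbolic surfaces of genus $g$, on which the mapping class group $\Mod_g$ acts, define $\calW_g$ in the same way. The latter is a homological counterpart of the set $\calV_g$, introduced by Thurston \cite{Thurston}, of surfaces whose systoles \emph{fill}, that is, cut the surface into disks.

Baker \cite{Baker} showed that $W_3$ is a spine. On the other hand, Fortier Bourque \cite[Theorems 1.1 and 1.2]{FB} proved that for infinitely many $n$ and infinitely many $g$, the sets $W_n$ and $\calW_g$ do not contain any equivariant spine. His examples are highly symmetric graphs and surfaces with very few systoles, and they do not indicate in which ranks and genera the failure occurs. We answer this question and strengthen the conclusion.

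\begin{thm}\label{thm:outer}
If $n\geq 4$, then no $\Out(F_n)$-invariant subset of $W_n$ is contractible. In particular, $W_n$ is not contractible and does not contain an equivariant spine for $X_n$.
\end{thm}

\begin{thm}\label{thm:teich}
If $g\geq 3$, then no $\Mod_g$-invariant subset of $\calW_g$ is contractible. In particular, $\calW_g$ is not contractible and does not contain an equivariant spine for $\calT_g$.
\end{thm}

The proofs show that no invariant subset even has the \v{C}ech cohomology of a point with coefficients in $\FF_p$, where $p=3$ in genus $4$ and $p=2$ in all other cases.

Neither range can be enlarged. For $n=2$ and $n=3$, the set $W_n$ is an equivariant spine by \cite{FB} and \cite{Baker} (see Remark~\ref{rem:low_rank}). In genus $2$ we have $\calV_2\subseteq\calW_2$ (see Remark~\ref{rem:genus_two}), and $\calV_g$ is an equivariant spine by Thurston's theorem \cite{Thurston}. Difficulties in Thurston's manuscript are discussed in \cite{Ji}; we refer to Irmer \cite{IrmerMS} for a later treatment and to \cite{ACIS} for an explicit description of $\calV_2$. We quote this theorem only for the optimality of the bound $g\geq 3$, and the proofs of Theorems \ref{thm:outer} and \ref{thm:teich} do not depend on it.

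Surfaces whose systoles fill without spanning homology were first found in large genus \cite{sublinear}. The number of systoles in such examples has since been lowered by Irmer and Mathieu \cite{IM} and by Mathieu \cite{Mathieu}, while An, Ihringer and Irmer \cite{AII} found examples in genus $5$. The existence of such a surface does not by itself prevent $\calW_g$ from containing a spine, since a spine need not be all of $\calV_g$. Irmer \cite{IrmerSpine, IrmerWR} has constructed spines inside $\calV_g$ that are well-rounded in a different sense, defined through dual cells. \thmref{thm:teich} does not concern that notion, but it implies that these spines are not contained in $\calW_g$ when $g\geq 3$.

As in \cite{FB}, the obstruction is found in the fixed locus of a finite group. We use only $p$-groups, so that Smith theory applies. For graphs, the whole fixed locus misses $W_n$. For surfaces, we show that an invariant contractible set must meet every slice of the fixed locus on which the Fenchel--Nielsen twists are functions of the lengths, and we then find such a slice disjoint from $\calW_g$ in each genus. The first step is in the spirit of the topological arguments used for lattices by McMullen \cite{McMullen} and by Pettet and Souto \cite{PS}. The second uses surfaces tiled by right-angled polygons, as in \cite{Schmutz} and \cite{sublinear}.

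\section{Outer space}

We use \v{C}ech cohomology throughout, and call a space \emph{$p$-acyclic} if its cohomology with coefficients in $\FF_p$ is that of a point. Such a space is non-empty, and a contractible metrizable space is $p$-acyclic for every prime $p$. We write $\Fix(P)$ for the set of points fixed by a group $P$. The following theorem of Smith \cite[Section III.7]{Bredon} takes the place of \cite[Lemma 2.2]{FB}. It applies to both $X_n$ and $\calT_g$.

\begin{lem}\label{lem:smith}
Let a finite $p$-group $P$ act on a separable metrizable space of finite dimension. If $S$ is a $P$-invariant $p$-acyclic subset, then $S\cap\Fix(P)$ is $p$-acyclic, and in particular non-empty.
\end{lem}

Let $\Gamma_0$ be the graph obtained from a cycle with $n-1$ edges by doubling each edge. It has rank $n$. Denote its pairs of parallel edges by $e_i,e_i'$ for $1\leq i\leq n-1$, all oriented in the same direction around the cycle. The automorphisms that exchange the two edges of a pair generate a group $P\cong(\ZZ/2)^{n-1}$, which we regard as a subgroup of $\Out(F_n)$ by choosing a marking.

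\begin{lem}\label{lem:necklace}
If $n\geq 4$, then $\Fix(P)\cap W_n=\varnothing$.
\end{lem}

\begin{proof}
Put $x_0=\sum_i(e_i+e_i')$ and $x_i=e_i-e_i'$ for $1\leq i\leq n-1$. Then
\begin{equation}\label{eq:lattice}
H_1(\Gamma_0,\ZZ)=\Big\{\frac12\sum_{i=0}^{n-1}m_ix_i \;:\; m_i\in\ZZ \text{ all of the same parity}\Big\},
\end{equation}
and $P$ acts on the lines spanned by $x_0,\dots,x_{n-1}$ through distinct characters.

Let $\Gamma\in\Fix(P)$, let $\ell$ be the length of its systoles, and identify its homology with that of $\Gamma_0$ using the markings. For cycles $a=\sum a_e e$ and $a'=\sum a'_e e$ in $\Gamma$, set
\[
\|a\|_1=\sum_e|e|\,|a_e| \quad\text{and}\quad \langle a,a'\rangle=\sum_e|e|\,a_ea'_e,
\]
where $|e|$ is the length of the edge $e$. (This inner product is the Jacobian studied in \cite{Baker}.) Since $P$ acts on $\Gamma$ by isometries, the $x_i$ are pairwise orthogonal. Every integral cycle is a sum of embedded cycles without cancellation. Hence a non-zero integral cycle $a$ satisfies $\langle a,a\rangle\geq\|a\|_1\geq\ell$, and $\langle a,a\rangle=\ell$ if and only if $a$ is a systole.

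Suppose that $\Gamma\in W_n$. We claim that every $x_i$ is a systole. If some systole has odd coefficients $m_i$ in \eqref{eq:lattice}, then
\[
\ell\geq\frac14\sum_{i=0}^{n-1}\langle x_i,x_i\rangle\geq\frac n4\,\ell\geq\ell,
\]
so that $\langle x_i,x_i\rangle=\ell$ for all $i$. Otherwise every systole is an integer combination of the $x_i$, hence equal to some $\pm x_i$ by orthogonality. Since the systoles span, all the $x_i$ occur. This proves the claim.

By \eqref{eq:lattice}, the sum of the $x_i$ is divisible by $2$, so each edge of $\Gamma$ lies on an even number of them. Choose $i\neq j$ such that $x_i$ and $x_j$ share an edge. Being orthogonal, they traverse some edge in the same direction and some other edge in opposite directions. Because of the first edge, $x_i+x_j$ is a sum of at least two embedded cycles without cancellation, so $\|x_i+x_j\|_1\geq2\ell$. Because of the second, $\|x_i+x_j\|_1<2\ell$. This is a contradiction.
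\end{proof}

\begin{proof}[Proof of \thmref{thm:outer}]
An invariant $2$-acyclic subset of $X_n$ meets $\Fix(P)$ by \lemref{lem:smith}, so it is not contained in $W_n$ by \lemref{lem:necklace}. The last assertion follows because $W_n$ is invariant, and because $X_n$ is contractible \cite{CV}, so that any equivariant spine is invariant and contractible.
\end{proof}

\begin{remark}\label{rem:low_rank}
Here is a quick way to recover the known cases $n\leq3$. The proof of \cite[Theorem 1.3]{FB} shows that the set $U_n$ of graphs in which the union of the systoles has first Betti number $n$ is an equivariant spine. Clearly $W_n\subseteq U_n$. Suppose that $n\leq3$ and $\Gamma\in U_n\setminus W_n$. Systoles forming a basis for the span of all the systoles have the same union as all of them. Thus $n=3$ and there are two systoles $\gamma_1$, $\gamma_2$ whose union has first Betti number $3$. Then $\gamma_2\setminus\gamma_1$ consists of two arcs, each at least half as long as a systole. It follows that $\gamma_1\cup\gamma_2$ is made of four arcs of equal length joining two points. All the embedded cycles in this graph are systoles and they span a space of dimension $3$, a contradiction. Hence $W_n=U_n$.
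\end{remark}

\section{Teichm\"uller space}

Let $P$ be a group of orientation-preserving isometries of a closed hyperbolic surface $X$ of genus $g$, viewed as a subgroup of $\Mod_g$. The locus $\Fix(P)$ is the Teichm\"uller space of the orbifold $X/P$. In our examples, $X/P$ is either a closed surface of genus $2$ or a sphere with at least five cone points of order $2$. A pants decomposition of $X/P$ gives Fenchel--Nielsen coordinates
\[
(\lambda,\tau):\Fix(P)\to\RR_+^d\times\RR^d,
\]
see \cite[Section 13.3]{ThurstonNotes}. As usual for orbifolds, a cone point may replace a boundary component of a pair of pants, and a curve surrounding two cone points of order $2$ is realized by a geodesic arc between them, traversed back and forth. We normalize the twist parameters so that the Dehn twist about the $k$-th curve adds $1$ to $\tau_k$.

\begin{lem}\label{lem:slice}
Suppose that $P$ is a $p$-group and let $f:\RR_+^d\to\RR^d$ be continuous. Then every $\Mod_g$-invariant $p$-acyclic set $S\subseteq\calT_g$ meets the slice $\{\tau=f(\lambda)\}\subset\Fix(P)$.
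\end{lem}

\begin{proof}
The set $S'=S\cap\Fix(P)$ is $p$-acyclic by \lemref{lem:smith}. For some $N\geq1$, the $N$-th powers of the Dehn twists about the pants curves lift to mapping classes of $X$ that normalize $P$. Thus $S'$ is invariant under the group $A=N\ZZ^d$ acting by translations on $\tau$, and the map $\tau-f(\lambda):S'\to\RR^d$ is $A$-equivariant. Both $S'$ and $\RR^d$ are $p$-acyclic and $A$ acts on them by covering transformations. By the Cartan--Leray spectral sequence \cite[Chapter V]{Tohoku}, the induced map $S'/A\to\RR^d/A$ is therefore an isomorphism on cohomology with coefficients in $\FF_p$. A torus of dimension $d$ has non-zero cohomology in degree $d$, whereas the complement of a point in it does not. So the induced map is onto, and by equivariance $\tau-f(\lambda)$ vanishes somewhere on $S'$.
\end{proof}

To prove \thmref{thm:teich}, it now suffices to find in each genus $g\geq3$ a $p$-group and a slice disjoint from $\calW_g$. For $g\geq5$ we will take $f=0$. For $g=3$ and $g=4$ we will need to perturb this slice, as follows.

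\begin{lem}\label{lem:perturb}
Let $\calA$ be a set of isotopy classes of curves that contains the systoles of every surface in $\{\tau=0\}$. Given an index $k$ and a continuous function $\delta:\RR_+^d\to\RR_+$, there is a continuous $f$ with $0<f_k<\delta$ and all other coordinates zero such that $\calA$ contains the systoles of every surface in $\{\tau=f(\lambda)\}$.
\end{lem}

\begin{proof}
Every surface has a neighborhood in $\calT_g$ in which all systoles are among its own. Hence the surfaces whose systoles all belong to $\calA$ form an open set containing $\{\tau=0\}$, and $f$ can be built with a partition of unity.
\end{proof}

Except in genus $4$, our surfaces are tiled by a right-angled hyperbolic polygon $\Pi$, whose sides we denote in cyclic order by
\[
\alpha,\ \sigma_1,\dots,\sigma_i,\ \alpha',\ \rho_j,\dots,\rho_1 \qquad (i\geq2,\ j\geq1).
\]
We call $\sigma_1,\dots,\sigma_i$ the \emph{upper row} and $\rho_1,\dots,\rho_j$ the \emph{lower row}. The first and last sides of a row are its \emph{ends}, and the others are \emph{inner} sides. Let $\beta$ be the common perpendicular between $\alpha$ and $\alpha'$, and let $b$ be its length. It separates the two rows if $j\geq2$ and is equal to $\rho_1$ if $j=1$. The \emph{height} $h(e)$ of a side $e$ in a row is its distance to $\beta$, and $|e|$ is its length.

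Recall that the common perpendicular between two non-adjacent sides of a right-angled polygon lies in the polygon. We will use the formulas \cite[Theorems 2.3.4 and 2.4.1]{Buser}
\begin{align}
\cosh w&=\sinh x\sinh y, \label{eq:pentagon}\\
\cosh w&=\sinh x\sinh z\cosh y-\cosh x\cosh z. \label{eq:hexagon}
\end{align}
The first holds in a right-angled pentagon if $x$ and $y$ are adjacent sides and $w$ is the side that meets neither. The second holds in a right-angled hexagon if $x,y,z$ are consecutive sides and $w$ is opposite to $y$.

Given $\ell>0$, we write
\[
s=\sinh(\ell/4)\quad\text{and}\quad c=\cosh(\ell/4).
\]
A row $e_1,\dots,e_k$ with $k\geq2$ is \emph{$\ell$-wide} if its inner sides have length at least $\ell/2$, if $d(\alpha,e_r)\geq\ell/4$ for $r\geq2$, and if $d(\alpha',e_r)\geq\ell/4$ for $r\leq k-1$. The ends of such a row have length at least $\ell/4$, since $|e_1|=d(\alpha,e_2)$ and $|e_k|=d(\alpha',e_{k-1})$.

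\begin{lem}\label{lem:row}
If the row $e_1,\dots,e_k$ is $\ell$-wide, then
\begin{enumerate}[\upshape(a)]
\item $\cosh b\geq s^2$, with strict inequality if $k\geq3$;
\item $\sinh h(e_r)\sinh b\geq c$ for every $r$;
\item $\sinh h(e_r)\sinh b\geq\sinh(\ell/2)$ if $e_r$ is an inner side.
\end{enumerate}
\end{lem}

\begin{proof}
The perpendiculars from $\beta$ to the $e_r$ have their feet at distances $0=\theta_1<\dots<\theta_k=b$ from $\alpha$. They cut the region between $\beta$ and the row into $k-1$ right-angled pentagons. The $r$-th pentagon has a side of length $x_r$ in $e_r$ and a side of length $y_r$ in $e_{r+1}$. We have $x_1\geq\ell/4$, $y_{k-1}\geq\ell/4$, and $y_{r-1}+x_r\geq\ell/2$ for $1<r<k$. If $q$ is the first index with $y_q\geq\ell/4$, then also $x_q\geq\ell/4$, and \eqref{eq:pentagon} gives
\begin{equation}\label{eq:big_pentagon}
\cosh(\theta_{q+1}-\theta_q)=\sinh x_q\sinh y_q\geq s^2.
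\end{equation}
This proves (a). By \eqref{eq:pentagon} again,
\begin{align*}
\sinh h(e_r)\sinh\theta_r&=\cosh d(\alpha,e_r)\geq c &&\text{for } r\geq2,\\
\sinh h(e_r)\sinh(b-\theta_r)&=\cosh d(\alpha',e_r)\geq c &&\text{for } r\leq k-1,
\end{align*}
which proves (b). For an inner side both inequalities hold, and one of $\theta_r$ and $b-\theta_r$ is at least $\theta_{q+1}-\theta_q$. The addition formula for $\sinh b$ and \eqref{eq:big_pentagon} then give
\[
\sinh h(e_r)\sinh b\geq c\,\big(\cosh\theta_r+\cosh(b-\theta_r)\big)\geq c\,(1+s^2)\geq2sc=\sinh(\ell/2). \qedhere
\]
\end{proof}

Let $R$ be the group generated by the reflections in the sides of $\Pi$, and denote each reflection by the same letter as its side. We will choose a homomorphism $\varphi$ from $R$ onto a finite $2$-group $G$. Its kernel $K$ will be torsion-free and orientation-preserving, and the total number of letters $\alpha$ and $\alpha'$ in any word representing an element of $K$ will be even. Let $X=\HH^2/K$ and let $P$ be the orientation-preserving subgroup of $G$, so that $X/G=\Pi$ and $X/P$ is the double of $\Pi$.

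The common perpendiculars from $\alpha$ to the sides not adjacent to it cut $\Pi$ into right-angled pentagons, and their doubles form a pants decomposition of $X/P$. In the associated coordinates, $\{\tau=0\}$ is exactly the set of surfaces $X$ obtained by varying the shape of $\Pi$.

Let $\pi:R\to\langle\alpha,\alpha'\rangle$ be the retraction that kills the sides in both rows. For $\gamma\in K$, define $u(\gamma)\in\ZZ$ by
\[
\pi(\gamma)=(\alpha\alpha')^{u(\gamma)}.
\]
The number of letters $\alpha$ in a word for $\gamma$ has the same parity as $u(\gamma)$, and so does the number of letters $\alpha'$. Similarly, map $R$ onto an infinite dihedral group by killing $\alpha$ and $\alpha'$, sending the upper row to one standard generator, and sending the lower row to the other. Then $K$ maps into the subgroup of translations, which defines a homomorphism $v:K\to\ZZ$. Since $K$ has finite index, $u$ and $v$ are non-zero elements of $H^1(X,\ZZ)$. We call a closed curve \emph{horizontal} if $u$ does not vanish on it and \emph{vertical} if $v$ does not; it may be both. Every surface in $\calW_g$ has a horizontal systole and a vertical systole.

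We say that a closed geodesic in $X$ \emph{meets} a side of $\Pi$ if its projection to $\Pi$ does. By following a lift through the tiling of $\HH^2$, we see that the geodesic is represented, up to conjugation in $R$, by a word in the sides that it meets. In particular, a vertical geodesic meets both rows.

\begin{lem}\label{lem:horizontal}
Let $\gamma$ be a horizontal closed geodesic of length $L$ in $X$.
\begin{enumerate}[\upshape(a)]
\item If $\gamma$ meets a side $e$ in a row, then $\sinh(L/2)\geq\cosh h(e)\sinh(|u(\gamma)|\,b)$.
\item If $\gamma$ meets both rows and all their sides have height at least $h>0$, then $\cosh(L/4)\geq\cosh h\cosh(b/2)$.
\item If $L\leq\ell$ and $\gamma$ meets a side $e$ in an $\ell$-wide row, then $e$ is an end of that row and $|u(\gamma)|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $F:\HH^2\to\HH^2$ by $F(wx)=\pi(w)x$ for $w\in R$ and $x\in\Pi$. This map is well defined, continuous, and isometric on each tile. It sends a lift of $\gamma$ to a path of period $L$ which is invariant under the translation by $2|u(\gamma)|b$ along the line $\Lambda$ containing $\beta$. It sends every copy of a side $e$ in a row to a segment at distance $h(e)$ from $\Lambda$, on the same side of $\Lambda$ as $e$.

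A translation of length $T$ moves a point at distance $r$ from its axis by a distance $D$ with $\sinh(D/2)=\cosh r\sinh(T/2)$. This proves (a).

In case (b), one period of the path splits into four arcs, each joining a point of $\Lambda$ to a point at distance at least $h$ from $\Lambda$. If the endpoints of such an arc project to points of $\Lambda$ at distance $\theta$, then the arc has length at least $D(\theta)$, where $\cosh D(\theta)=\cosh h\cosh\theta$. The function $D$ is increasing for $\theta\geq0$ and convex, being the distance from a fixed point to a point moving along a geodesic. The four values of $\theta$ add up to at least $2b$, so $L\geq4D(b/2)$.

In case (c), part (a) gives $\sinh(\ell/2)>\sinh h(e)\sinh(|u(\gamma)|\,b)$. Thus $e$ is an end by \lemref{lem:row}(c). If $|u(\gamma)|\geq2$, then \lemref{lem:row}(b) gives $2sc=\sinh(\ell/2)>2c\cosh b$. This is impossible, because $\cosh b\geq\max(1,s^2)\geq s$ by \lemref{lem:row}(a).
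\end{proof}

We now treat the three cases in turn.

\begin{proof}[Proof of \thmref{thm:teich} for $g\geq5$]
Take $i=3$ if $g$ is odd and $i=4$ if $g$ is even, and let $j=g+1-i$. Then $j$ is odd and at least $3$. Let $G\cong(\ZZ/2)^3$ be generated by $x,y,z$ and set
\[
\varphi(\alpha)=x,\qquad\varphi(\alpha')=xz,\qquad\varphi(\sigma_r)=\varphi(\rho_r)=\begin{cases}y&\text{if $r$ is odd,}\\yz&\text{if $r$ is even.}\end{cases}
\]
Adjacent sides have distinct non-trivial images, so $K$ is torsion-free. The exponents of $x$ and $y$ show that a word in $K$ has an even number of letters $\alpha,\alpha'$ and an even number of other letters, as required. The polygon has $g+3$ sides, so $X$ has area $8(g-1)\pi/2$ and genus $g$. By \lemref{lem:slice}, it suffices to show that $X\notin\calW_g$ for every shape of $\Pi$.

Let $\ell$ be the length of the systoles of $X$. If $e$ and $e'$ are non-adjacent sides, then $ee'$ is a translation by $2d(e,e')$. Its square is in $K$, so $d(e,e')\geq\ell/4$. If $\varphi(e)=\varphi(e')$, then $ee'\in K$, so $d(e,e')\geq\ell/2$. The latter applies to the two neighbors of an inner side. Hence both rows are $\ell$-wide.

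Suppose that $X\in\calW_g$. A vertical systole meets sides $\sigma_r$ and $\rho_q$, so $\ell\geq2h(\sigma_r)+2h(\rho_q)$. One of these heights is at most $\ell/4$, and \lemref{lem:row}(b) yields
\begin{equation}\label{eq:vertical}
s\sinh b\geq c.
\end{equation}

Let $\gamma$ be a horizontal systole. If $\gamma$ meets neither row, then it is conjugate to a power of $\alpha\alpha'$. This power is even because $\varphi(\alpha\alpha')=z$, so $\ell\geq4b$. Together with \eqref{eq:vertical}, this gives $s^2\geq c\geq\cosh b$, contrary to \lemref{lem:row}(a).

Thus $\gamma$ meets a row. By \lemref{lem:horizontal}(c), it meets no inner side and $|u(\gamma)|=1$. Represent $\gamma$ by a word in the sides that it meets. The letters $\alpha$ and $\alpha'$ each occur an odd number of times. Since $\varphi(\gamma)=1$, the exponent of $z$ shows that an odd number of letters have image $yz$, and the exponent of $y$ then shows that an odd number have image $y$. If $g$ is odd, all four ends have image $y$ and we have a contradiction.

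If $g$ is even, the only end with image $yz$ is $\sigma_4$. So $\gamma$ meets $\alpha$, $\sigma_4$, and one of $\sigma_1$, $\rho_1$, $\rho_j$. In particular $d(\alpha,\sigma_4)\leq\ell/2$. By \eqref{eq:hexagon},
\[
\cosh d(\alpha,\sigma_4)=\cosh|\sigma_1|\cosh|\sigma_3|\,\big(\tanh|\sigma_1|\tanh|\sigma_3|\cosh|\sigma_2|-1\big).
\]
The last factor is at least $\tanh(\ell/4)\sinh(\ell/2)-1=2s^2-1$. If $s\geq1$, the right-hand side would exceed $\cosh(\ell/2)$. Therefore $s<1$.

Suppose that $\gamma$ meets $\rho_1$ or $\rho_j$. By \lemref{lem:row}(b), we can apply \lemref{lem:horizontal}(b) with $\sinh h=c/\sinh b$ to get
\[
c^2\geq\Big(1+\frac{c^2}{\sinh^2b}\Big)\cosh^2(b/2)=1+\sinh^2(b/2)+\frac{c^2}{4\sinh^2(b/2)}\geq1+c.
\]
Then $s^2\geq c>1$, a contradiction.

Finally, suppose that $\gamma$ meets $\sigma_1$. By \eqref{eq:pentagon},
\[
\cosh(\ell/2)\geq\cosh d(\sigma_1,\sigma_4)=\sinh|\sigma_2|\sinh|\sigma_3|\geq\sinh^2(\ell/2),
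\]
which forces $\cosh(\ell/2)<2$. On the other hand, $\sinh(\ell/2)\geq\sinh b$ by \lemref{lem:horizontal}(a), so \eqref{eq:vertical} gives $2s^2\geq1$, that is, $\cosh(\ell/2)\geq2$. This last contradiction shows that $X\notin\calW_g$.
\end{proof}

\begin{proof}[Proof of \thmref{thm:teich} for $g=3$]
Take $i=2$ and $j=1$, so that $\Pi$ is a pentagon with sides $\alpha,\sigma_1,\sigma_2,\alpha',\beta$. Let
\[
G=\langle x,y\mid x^2,\,y^2,\,(xy)^4\rangle\times\langle\eps\mid\eps^2\rangle,
\]
let $z$ be the central element $(xy)^2$, and set
\[
\varphi(\alpha)=x\eps,\qquad\varphi(\alpha')=y\eps,\qquad\varphi(\sigma_1)=\varphi(\beta)=\eps,\qquad\varphi(\sigma_2)=z\eps.
\]
Adjacent sides are sent to distinct commuting involutions, so $\varphi$ is well defined and $K$ is torsion-free. The exponent of $\eps$ shows that $K$ preserves orientation. The quotient $G/\langle z,\eps\rangle\cong(\ZZ/2)^2$ shows that each of $\alpha$ and $\alpha'$ occurs an even number of times in any word in $K$. In particular, $u$ takes only even values. The surface $X$ is made of $16$ pentagons and has genus $3$.

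The preimage of $\beta$ in $X$ has total length $8b$. Since $\varphi(\alpha\alpha')$ has order $4$, it is a single simple closed geodesic $B$, on which the vertices of the tiling are spaced at distance $b$. Since $\varphi(\alpha\sigma_2)$ and $\varphi(\sigma_1\alpha')$ have order $2$, the sides $\sigma_1$ and $\sigma_2$ are covered by closed geodesics of lengths $4|\sigma_1|$ and $4|\sigma_2|$, which are disjoint from $B$. Consequently, if $\ell$ is the systole length of $X$ or of any surface obtained from $X$ by twisting along $B$, then the upper row is $\ell$-wide.

As $u$ is even, \lemref{lem:horizontal}(c) shows that a horizontal systole of $X$ meets neither $\sigma_1$ nor $\sigma_2$. It is then conjugate into $\langle\alpha,\alpha'\rangle\times\langle\beta\rangle$, so it is equal to $B$. The arc $\beta$ is one of the pants curves of $X/P$, and twisting along it amounts to twisting $X$ along $B$. By \lemref{lem:perturb}, there is a slice each of whose surfaces $X'$ is obtained from some $X$ by a twist of length $t\in(0,b)$ along $B$ and has no horizontal systole other than possibly $B$. By \lemref{lem:slice}, it suffices to show that $X'\notin\calW_3$.

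Suppose that $X'\in\calW_3$ and let $\ell$ be its systole length. Then $B$ is a systole, so $\ell=8b$. There is also a vertical systole $\gamma$. It crosses $B$, because $v$ vanishes on $B$ and on every curve disjoint from $B$. Let $h=\min(|\alpha|,|\alpha'|)$ be the smaller of the heights of $\sigma_1$ and $\sigma_2$. Cut $X'$ along $B$. The result does not depend on $t$, and removing the copies of $\sigma_1$ and $\sigma_2$ from it leaves a collar neighborhood of its boundary. Each arc of $\gamma$ must leave this collar, so it has length at least $2h$, with equality only if it consists of two copies of $\alpha$ or $\alpha'$. If $\ell$ were equal to $2h$, then $\gamma$ would cross $B$ at a point which is a vertex of the tiling on both sides of $B$. There is no such point, since $0<t<b$. Hence $\ell>2h$.

\lemref{lem:row}(b) now gives $\sinh(\ell/2)\sinh b>c$, that is, $2s\sinh b>1$. Since $s=\sinh2b$, we obtain
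\[
s^2=2s\sinh b\cosh b>\cosh b,
\]
contradicting \lemref{lem:row}(a).
\end{proof}

\begin{proof}[Proof of \thmref{thm:teich} for $g=4$]
Let $Y_0$ be a pair of pants with boundary lengths $2b_1,2b_2,2b_3$. For $\{i,j,k\}=\{1,2,3\}$, let $a_i$ be the length of the seam (the shortest arc) between the $j$-th and $k$-th boundary components. Let $Y\to Y_0$ be the cover with group $P=\ZZ/3$ in which each oriented boundary component has monodromy $1$. Then $Y$ is a torus with three boundary geodesics $B_1,B_2,B_3$ of lengths $6b_1,6b_2,6b_3$. Its double $X$ has genus $4$, and $X/P$ is the double of $Y_0$. We use the coordinates associated with this pants decomposition, in which the surfaces $X$ form the slice $\{\tau=0\}$.

Folding $X$ onto $Y$ and capping off the boundary gives a surjection from $H_1(X,\QQ)$ to the homology of a torus. Call a curve \emph{toral} if its image is non-zero. Recall that systoles are simple and that distinct systoles meet at most once. A systole of $X$ that crosses $\partial Y$ does so at least twice, so it coincides with its mirror image. It then folds onto an arc and is not toral. Thus toral systoles of $X$ are disjoint from $\partial Y$. By \lemref{lem:perturb}, there is a slice each of whose surfaces $X'$ has the same property and is obtained from some $X$ by a twist of length $t\in(0,b_3)$ along $B_3$. By \lemref{lem:slice} with $p=3$, it suffices to show that $X'\notin\calW_4$.

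Suppose that $X'\in\calW_4$ and let $\ell$ be its systole length. There is a toral systole, which lies in the interior of a copy of $Y$. The interior of $Y_0$ contains no simple closed geodesic, so this systole has three distinct translates under $P$. These have at most three intersections in total, so their projection to $Y_0$ has exactly one self-intersection. It is therefore one of the three figure-eight geodesics of $Y_0$, whose lengths $L_i$ satisfy \cite[Section 4.2]{Buser}
\[
\cosh(L_i/2)=\cosh b_i+2\cosh b_j\cosh b_k.
\]
Each figure-eight is homologous to the difference of two oriented boundary components, so it lifts to $Y$. Hence $\ell=L_i$, where $L_i$ is the smallest of the three lengths. The identity
\[
\cosh(L_i/2)-\cosh(L_j/2)=(\cosh b_j-\cosh b_i)(2\cosh b_k-1)
\]
shows that $b_i$ is the largest of $b_1,b_2,b_3$. By the law of sines for right-angled hexagons, $a_i\geq a_3$. Doubling a lift of the seam of length $a_3$ gives a closed geodesic disjoint from $B_3$, which is unaffected by the twist. It follows that $a_i\geq a_3\geq\ell/2$. The curves $B_1,B_2,B_3$ show that $b_1,b_2,b_3\geq\ell/6$.

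Put $q=\cosh(\ell/6)$, so that $\cosh(\ell/2)=4q^3-3q$. Using \eqref{eq:hexagon} for the second line, we get
\begin{align*}
\cosh(\ell/2)&=\cosh b_i+2\cosh b_j\cosh b_k\geq q+2q^2,\\
\cosh(\ell/2)&=\sinh b_j\sinh b_k\cosh a_i+\cosh b_j\cosh b_k\geq(q^2-1)\cosh(\ell/2)+q^2.
\end{align*}
The first inequality is equivalent to $2q^2-q-2\geq0$, and the second to
\[
(2q^2-q-2)(2q^2+q-3)\leq0.
\]
As $q>1$, both are equalities. Therefore $b_1=b_2=b_3=\ell/6$ and $a_1=a_2=a_3=\ell/2$.

Since $B_3$ is non-separating, some systole $\gamma$ has non-zero algebraic intersection with it. Then $\gamma$ also crosses $B_1\cup B_2$, so it contains two non-overlapping arcs from $B_3$ to $B_1\cup B_2$, each lying in a copy of $Y$. Each arc has length at least $\ell/2$, with equality only for a lift of a seam. So $\gamma$ consists of two lifts of seams, which meet $B_3$ at the same point from opposite sides. But the feet of the seams are spaced at distance $b_3$ along $B_3$, and the two sides have been shifted by $t\in(0,b_3)$. This is a contradiction.
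\end{proof}

\begin{remark}\label{rem:genus_two}
The inclusion $\calV_2\subseteq\calW_2$ can be seen as follows. If the systoles of a surface of genus $2$ fill, then each of them crosses another exactly once and is thus non-separating. The hyperelliptic involution $\iota$ maps each of them to itself with the opposite orientation \cite{HS}, and acts on homology by $-1$. Two systoles meet at most once, hence only at a fixed point of $\iota$. Their union is therefore a graph in which the systoles are the chains $e-\iota(e)$, where $e$ is an edge. Since the systoles fill, any integral homology class is represented by a cycle $a$ in this graph, and $2[a]=[a-\iota(a)]$ is a combination of systoles.
\end{remark}

\begin{remark}
The proofs of both theorems rely on invariance under a finite subgroup. They do not decide whether $W_n$ or $\calW_g$ can contain a spine that is equivariant only under a torsion-free subgroup of finite index.
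\end{remark}

\end{document}
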